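\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\bara}{bar}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\begin{center}
{\bf HOLLOW SETS AND THE ARITHMETICAL RANKS OF LATTICE IDEALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Katsabekis, Morales and Thoma bounded the binomial and the $A$-homogeneous arithmetical rank of a positive lattice ideal from below in terms of its cone. We replace these bounds by formulas. The binomial arithmetical rank is determined for every such ideal in every characteristic. The $A$-homogeneous arithmetical rank is determined for every such ideal in positive characteristic: it is a piercing number of the vector configuration plus the number of faces that carry a torsion obstruction. In characteristic zero the same expression is a lower bound, and the error is at most one for each face of an explicitly described kind. We show that this error occurs, and compute it for all Veronese varieties.
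\end{abstract}

\section{Introduction}

Lattice ideals include the ideals of all affine toric varieties, and it is a classical problem to find how many equations of a given shape define their zero sets. For binomial and for multigraded equations, several combinatorial lower bounds are known. This article is concerned with the exact values.

Let $K$ be an algebraically closed field of characteristic $p\ge0$. Let $L\subset\Z^m$ be a nonzero lattice which is \emph{positive}, meaning $L\cap\N^m=\{0\}$, and let $\rho:L\to K^*$ be a character. The associated \emph{lattice ideal} \cite{ES} is
$$I_{L,\rho}=(x^{u_+}-\rho(u)x^{u_-}\mid u\in L)\subset K[x_1,\dots,x_m].$$
Its height is $h=\rank L$. Put $n=m-h$ and choose $A=(a_1,\dots,a_m)$ in $\Z^n$ whose lattice of relations is the saturation $Sat(L)$. We grade by $\deg x_i=a_i$, and ``homogeneous'' always refers to this grading. The least number of homogeneous elements, respectively binomials, of $I_{L,\rho}$ that generate it up to radical is denoted by $\ara_A(I_{L,\rho})$, respectively $\bara(I_{L,\rho})$. Thus
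$$h\le\ara_A(I_{L,\rho})\le\bara(I_{L,\rho}).$$

Katsabekis, Morales and Thoma \cite[Theorems 4.1 and 4.5]{KMT1} showed that each minimal generator of the Stanley--Reisner ideal of the cone $\sigma=pos_\Q(A)$ forces a monomial into the equations, and deduced lower bounds for both ranks. Further bounds come from the simplicial complexes of Katsabekis and Thoma \cite{KT} and of Katsabekis \cite{K1}. A criterion for given binomials to generate up to radical is in \cite[Theorem 3.5]{KMT2}; it leaves open how few binomials can satisfy it. Toric ideals with $\bara=h$ were characterized in \cite{BMT2}, following \cite{Mo,BMT1}.

We show that both ranks are sums of contributions of the faces $F$ of $\sigma$. To $F$ we attach a piercing number $\tau(F)$ and the group $Q_F$ of relations on $F$ modulo those on its proper faces. Always $\tau(F)\ge\rank Q_F$, and $F$ is called \emph{tight} in case of equality. Theorem \ref{main} says that, for $p>0$,
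\begin{equation}\label{intro}
\ara_A(I_{L,\rho})=\sum_F\tau(F)+\#\{F\text{ tight}\mid Q_F\text{ has an element of prime order}\ne p\}.
\end{equation}
Theorem \ref{bar} gives a finite min--max formula for $\bara(I_{L,\rho})$ in every characteristic.

For $p=0$ the right side of (\ref{intro}) is a lower bound, at least as large as all those cited above. It is exact unless some tight face has $Q_F$ nonzero and free, and each such face adds $0$ or $1$. We do not decide between these two values in general; doing so would include the graded form of the open problem on affine monomial curves (Remark \ref{open}). Both values occur. For instance, the fourth Veronese embedding of $\mathbb P^9$ has $\ara_A$ equal to $705$ for $p=2$, to $825$ for odd $p$, and to $1035$ for $p=0$. The bounds of \cite{KMT1} are zero for it.

Section 2 collects basic facts. Section 3 introduces hollow sets and splits the problem over the faces. Section 4 treats homogeneous equations and Section 5 binomials. Section 6 evaluates the formulas for simplex cones and studies characteristic zero.

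\section{Basics on lattice ideals}

The character $\rho$ extends to $\Z^m$, so after rescaling the variables we may take $\rho=1$. Write $I=I_{L,1}$, $X=V(I)$ and $B(u)=x^{u_+}-x^{u_-}$.

For $E\subset[m]=\{1,\dots,m\}$ put $L_E=L\cap\Z^E$, $K[E]=K[x_i\mid i\in E]$ and $\sigma_E=pos_\Q(a_i\mid i\in E)$. The relative interior $\sigma_E^\circ$ consists of the combinations of these $a_i$ with all coefficients positive. A \emph{face of $E$} is a set $D=\{i\in E\mid c\cdot a_i=0\}$, where $c\in\Z^n$ is nonnegative on $\sigma_E$. A monomial of $K[E]$ has degree in $\sigma_D$ exactly when it lies in $K[D]$. The cone $\sigma_E$ is the disjoint union of the $\sigma_D^\circ$. A face of $[m]$ is simply called a \emph{face}. Each $E$ lies in a smallest face $\bar E$, and $\sigma_E^\circ\subset\sigma_{\bar E}^\circ$.

Let $(K^*)^E\subset K^m$ be the cell of points with support $E$. The torus $T=(K^*)^n$ acts on $K^m$ with weights $a_i$, and its orbits in $(K^*)^E$ have dimension $\dim\sigma_E$. Let $P_D$ be obtained from $P$ by setting the coordinates outside $D$ to zero. If $P\in K^E$ and $D$ is the face of $E$ defined by $c$, then $P_D=\lim_{t\to0}t^cP$. By positivity $\emptyset$ is a face, so every nonempty closed $T$-stable set contains the origin.

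\begin{lemma}[cf.\ {\cite[Section 2]{KMT1}}]\label{cells}
If $E$ is not a face, some $u\in L$ has $\supp u_+\subset E$ and $\supp u_-\not\subset E$, and hence $X\cap(K^*)^E=\emptyset$. If $F$ is a face, then $X\cap K^F$ is defined in $K^F$ by the $B(u)$ with $u\in L_F$, and $X\cap(K^*)^F$ has dimension $\dim\sigma_F$.
\end{lemma}
\begin{proof}
Write $\sum_{i\in E}a_i$ as a positive combination of all $a_i$, $i\in\bar E$. A multiple of this relation is the required $u$. If $F$ is a face and $u\in L\setminus L_F$, neither monomial of $B(u)$ lies in $K[F]$. Finally, $|F|-\rank L_F=\dim\sigma_F$.
\end{proof}

\begin{lemma}\label{systems}
Let $E\neq\emptyset$, $b\in\sigma_E^\circ$, and let $N$ be sufficiently divisible.
\begin{enumerate}
\item[(i)] The graded piece $I_{Nb}$ has no common zero in $(K^*)^E\setminus X$.
\item[(ii)] Let $E$ be a face and $\phi$ the rational map to projective space given by all monomials of degree $Nb$. If $P\in(K^*)^E$, $P'\in K^E$ and $\phi(P')=\phi(P)$, then $P'\in TP$.
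\item[(iii)] If $E$ is a face, the fibres of the morphism from $(K^*)^E\setminus X$ to projective space given by $I_{Nb}$ are $T$-orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Nb=\deg x^v$, where $\supp v=E$ and the nonzero entries of $v$ are as large as we wish. For (i) use $x^v-x^{v-u}$, with $u$ as in Lemma \ref{cells} if $E$ is not a face, and with $u$ in a basis of $L_E$ otherwise.

In (ii), the monomial $x^v$ shows that $P'\in(K^*)^E$. The monomials $x^{v-u}$ show that $(P'/P)^u=1$ for $u$ in a basis of $Sat(L)\cap\Z^E$. So $P'/P$ is a character of $\sum_{i\in E}\Z a_i$, and it extends to $\Z^n$. Part (iii), with $2N$ in place of $N$, follows from (i), (ii) and $I_{2Nb}\supset I_{Nb}K[x]_{Nb}$.
\end{proof}

\section{Hollow sets}

\begin{definition}
A set $E\subset[m]$ is \emph{hollow} if it is not a face, but every proper face of $E$ is a face. For a nonempty face $F$, let $\cH(F)$ be the family of hollow sets $E$ with $\bar E=F$. For $E$ hollow or a nonempty face, put
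$$\partial L_E=\sum_{D\text{ a proper face of }E}L_D,\qquad Q_E=L_E/\partial L_E,\qquad g(E)=\rank Q_E.$$
\end{definition}

From now on $F$ denotes a nonempty face.

\begin{definition}
The \emph{piercing number} $\tau(F)$ is the least $s$ for which there are $b_1,\dots,b_s\in\sigma_F^\circ$, repetitions allowed, such that $\sigma_E^\circ$ contains at least $g(E)+1$ of them for every $E\in\cH(F)$. We put $\epsilon(F)=1$ if $Q_F$ has an element of prime order different from $p$, and $\epsilon(F)=0$ otherwise.
\end{definition}

The numbers $g(E)$ and $\tau(F)$ depend only on $A$. For $E$ hollow or a nonempty face let
$$H_E=\{P\in(K^*)^E\mid P^u=1\text{ for all }u\in\partial L_E\}.$$
This is an algebraic group whose components are $T$-stable of dimension $\dim\sigma_E+g(E)$. It misses $X$ if $E$ is hollow. Evaluation gives a surjection
\begin{equation}\label{char}
H_F\longrightarrow\Hom(Q_F,K^*)\quad\text{with kernel }X\cap(K^*)^F.
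\end{equation}
The target is connected if and only if $\epsilon(F)=0$. Hence all components of $H_F$ meet $X$ if and only if $\epsilon(F)=0$.

\begin{lemma}\label{local}
(i) A homogeneous $f\in\rad I$ with $\deg f\notin\sigma_E^\circ$ vanishes on $H_E$.

(ii) A closed $T$-stable set $W\not\subset X$ meets $H_E\setminus X$ for some $E$ which is hollow or a nonempty face.
\end{lemma}
\begin{proof}
(i) If $\deg f\notin\sigma_E$, no monomial of $f$ lies in $K[E]$. Otherwise $\deg f\in\sigma_D$ for a proper face $D$ of $E$. For $P\in H_E$ we have $P_D\in X$ by Lemma \ref{cells}, so $f(P)=f(P_D)=0$.

(ii) Take $P\in W\setminus X$ with minimal support $E$. For each proper face $D$ of $E$, the point $P_D$ lies in $W$, hence in $X$. So $D$ is a face and $P^u=1$ for $u\in L_D$.
\end{proof}

A family of homogeneous elements of $I$ \emph{clears} $E$ if it has no common zero in $H_E\setminus X$. It is an \emph{$F$-system} if it clears $F$ and every member of $\cH(F)$. Let $\alpha(F)$ be the least size of an $F$-system, and $\beta(F)$ the least size of one consisting of binomials.

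\begin{proposition}\label{sum}
We have $\ara_A(I)=\sum_F\alpha(F)$ and $\bara(I)=\sum_F\beta(F)$.
\end{proposition}
\begin{proof}
By Lemma \ref{local}(ii), homogeneous elements of $I$ define $X$ exactly when they form an $F$-system for every $F$. By Lemma \ref{local}(i), only those of degree in $\sigma_F^\circ$ matter for a given $F$. The sets $\sigma_F^\circ$ are disjoint.
\end{proof}

\begin{lemma}\label{dim}
If $f_1,\dots,f_s$ clear every member of $\cH(F)$, then $W=\overline{H_F}\cap V(f_1,\dots,f_s)$ has dimension at most $\dim\sigma_F$.
\end{lemma}
\begin{proof}
Let $W'=W\cap V(\prod_{i\in F}x_i)$ and suppose $W'\not\subset X$. Lemma \ref{local}(ii) gives a point $P\in W'\cap(H_E\setminus X)$ with $E\subsetneq F$. By hypothesis $\bar E\ne F$. So the $B(u)$ with $u\in L_{\bar E}$ vanish on $\overline{H_F}$, and $P\in X$ by Lemma \ref{cells}, a contradiction. Thus $W'\subset X$, and so $\dim W'<\dim\sigma_F$. Each component of $W$ contains the origin, so Krull's theorem gives $\dim W\le\dim W'+1$.
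\end{proof}

\section{The radical of a lattice ideal}

The first theorem applies to arbitrary polynomials.

\begin{theorem}\label{lower}
Let $\rad I=\rad(f_1,\dots,f_s)$. Let $k(E)$ be the number of $f_i$ that contain a monomial of $K[E]$ with degree in $\sigma_E^\circ$. Then $k(E)\ge g(E)+1$ for every hollow set $E$, and $k(F)\ge g(F)+\epsilon(F)$ for every nonempty face $F$.
\end{theorem}
\begin{proof}
Let $E$ be of either kind, $H'$ a component of $H_E$, and $W=\overline{H'}$. Apply Lemma \ref{local}(i) to homogeneous components: the $f_i$ not counted by $k(E)$ vanish on $W$. So the nonempty set $W\cap X$ is cut out of $W$ by $k(E)$ equations, and
$$k(E)\ge\dim\sigma_E+g(E)-\dim(W\cap X).$$
A point of $W\cap X$ outside $H'$ has a proper face of $E$ as its support. Hence $\dim(W\cap X)\le\dim\sigma_E$, with strict inequality if $H'\cap X=\emptyset$. Such an $H'$ exists if $E$ is hollow, or a face with $\epsilon(E)=1$.
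\end{proof}

For a minimal generator of the Stanley--Reisner ideal of $\sigma$, the indices of the $a_i$ on the boundary of its cone form a hollow set. The inequality $k(E)\ge1$ for these sets is what yields \cite[Theorem 4.1]{KMT1}. The minimal supports used in \cite{KT,K1} are hollow as well.

For the converse we need two lemmas.

\begin{lemma}\label{generic}
Let $b_1,\dots,b_s\in\sigma_F^\circ$, let $N$ be sufficiently divisible, and choose general $f_i\in I_{Nb_i}$ one after another. Suppose that $E\in\cH(F)\cup\{F\}$ and that $\sigma_E^\circ$ contains $k$ of the $b_i$. Then
$$W_E=(H_E\setminus X)\cap V(f_1,\dots,f_s)$$
is a finite union of $T$-orbits if $k=g(E)$, and is empty if $k>g(E)$.
\end{lemma}
\begin{proof}
If $b_i\in\sigma_E^\circ$, then by Lemma \ref{systems}(i) a general $f_i$ vanishes on no component of the set cut out so far. So $\dim W_E\le\dim\sigma_E+g(E)-k$. But $W_E$ is a union of orbits of dimension $\dim\sigma_E$.
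\end{proof}

The second lemma is a standard property of curves over $\overline{\mathbb F}_p$; compare \cite{CN,Ke}.

\begin{lemma}\label{curve}
Let $C$ be a closed subset of dimension at most one of a projective space over $\overline{\mathbb F}_p$. Let $\Sigma\subset C$ be finite and meet every one-dimensional component. Then $\Sigma=C\cap V(\Phi)$ for a form $\Phi$ of positive degree.
\end{lemma}
\begin{proof}
Let $\pi:\tilde C\to C$ be the normalization. On each component of $\tilde C$, line bundles of degree zero have finite order. So some $\pi^*\mathcal O(e)$, $e>0$, has a section $z$ with zero set $\pi^{-1}(\Sigma)$. At a singular point $y$ of $C$, trivialize $\mathcal O(e)$ and let $\mathfrak c$ be the conductor. In the finite-dimensional $\overline{\mathbb F}_p$-algebra $(\pi_*\mathcal O_{\tilde C})_y/\mathfrak c$, the element $z$ is nilpotent if $y\in\Sigma$. Otherwise it is a unit, and so has finite order. A power of $z$ is therefore $0$ or $1$ modulo each conductor, and descends to $C$. A further power lifts to a form by Serre vanishing.
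\end{proof}

\begin{theorem}\label{main}
For every $F$ we have $\tau(F)\ge g(F)$. Call $F$ \emph{tight} if equality holds.
\begin{enumerate}
\item[(i)] If $F$ is not tight, or if $Q_F=0$, then $\alpha(F)=\tau(F)$.
\item[(ii)] If $F$ is tight and $\epsilon(F)=1$, then $\alpha(F)=\tau(F)+1$.
\item[(iii)] If $F$ is tight and $\epsilon(F)=0$, then $\alpha(F)=\tau(F)$ for $p>0$, and $\tau(F)\le\alpha(F)\le\tau(F)+1$ for $p=0$.
\end{enumerate}
In particular, let $t$ count the tight faces with $\epsilon(F)=1$, and $t'$ the tight faces with $Q_F$ nonzero and free. Then
$$\ara_A(I)=\sum_F\tau(F)+t\quad(p>0),\qquad 0\le\ara_A(I)-\sum_F\tau(F)-t\le t'\quad(p=0).$$
\end{theorem}
\begin{proof}
Fix $F$ and write $\tau,g,\epsilon,\alpha$ for its invariants. Let $b_1,\dots,b_\tau$ realize $\tau$.

{\bf Step 1: the lower bound.} Take a smallest system for every face. Their union defines $X$, and its members of degree in $\sigma_F^\circ$ are those of the $F$-system. Theorem \ref{lower} gives $\alpha\ge\max\{\tau,g+\epsilon\}$.

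{\bf Step 2: general equations.} Lemma \ref{generic} gives $\tau$ polynomials that clear $\cH(F)$. Their zero set in $\overline{H_F}$ contains the origin, so it has dimension at least $\dim\sigma_F+g-\tau$. By Lemma \ref{dim}, $\tau\ge g$.

If $\tau>g$, these polynomials also clear $F$. If $\tau=g$, one more degree in $\sigma_F^\circ$ suffices. If $g=\epsilon=0$, then $H_F\subset X$ and none is needed. It remains to prove $\alpha\le g$ when $p>0$, $\epsilon=0$ and $\tau=g\ge1$. An $F$-system remains one after extending the field, so we may take $K=\overline{\mathbb F}_p$.

{\bf Step 3: reduction to a curve.} Take $N$ sufficiently divisible for all of $b_1,\dots,b_g$. Choose only $f_1,\dots,f_{g-1}$ as in Lemma \ref{generic}, and put $Y=V(f_1,\dots,f_{g-1})$. We use Bertini's theorem in the following form, valid in all characteristics \cite[\S6]{J}: if a morphism from an irreducible variety to projective space has image of dimension at least two, the preimage of a general hyperplane is irreducible.

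Let $H'$ be a component of $H_F$. By Lemma \ref{systems}(iii) and induction, $(H'\setminus X)\cap V(f_1,\dots,f_j)$ is irreducible of dimension $\dim\sigma_F+g-j$ for $j\le g-1$. Every component of $H'\cap Y$ has dimension at least $\dim\sigma_F+1$, so none lies in $X$. Therefore $H'\cap Y$ is irreducible of dimension $\dim\sigma_F+1$. It contains $H'\cap X$, which is nonempty because $\epsilon=0$.

Let $E\in\cH(F)$. By Lemma \ref{generic}, $H_E\cap Y$ is empty if $b_g\notin\sigma_E^\circ$, and is a finite union of orbits otherwise. So the map $\phi$ given by the monomials of degree $Nb_g$ is defined on
$$U=Y\cap\Big(H_F\cup\bigcup_{E\in\cH(F)}H_E\Big).$$
The closure $C$ of $\phi(U)$ has dimension at most one. Each of its one-dimensional components meets the finite set $\Sigma=\phi(X\cap H_F)$.

{\bf Step 4: the last equation.} Take $\Phi$ from Lemma \ref{curve}, and substitute into it the monomials defining $\phi$. The result $f_g\in K[F]$ is homogeneous of degree in $\sigma_F^\circ$. It vanishes on $X\cap(K^*)^F$, and by its degree it vanishes on $K^D$ for each proper face $D$ of $F$. For $P\in X$ we have $P_F\in X$, so $f_g(P)=f_g(P_F)=0$. After taking a power, $f_g\in I$.

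If $P\in U$ and $f_g(P)=0$, then $\phi(P)\in\Sigma$, and $P\in X$ by Lemma \ref{systems}(ii). Thus $f_1,\dots,f_g$ is an $F$-system. Proposition \ref{sum} gives the final assertions.
\end{proof}

\begin{remark}
The number $t$ is the same for $p=0$ as for all large primes. So $\sum\tau(F)+t$, taken for $p=0$, dominates every lower bound for $\ara_A$ that is independent of the field, among them those of \cite{KMT1,KT,K1}.

For the toric ideal of the vertices of a convex lattice polygon, placed at height one, the hollow sets are the diagonals and $t=0$. For $p>0$, $\ara_A$ is then exactly the number of interior points needed to block all diagonals, a problem of the kind studied in \cite{Ma}.
\end{remark}

\section{The binomial arithmetical rank}

For a finitely generated abelian group $G$ put
$$\nu(G)=\max_{\ell\ne p\text{ prime}}\dim_{\mathbb F_\ell}G/\ell G.$$
Then $\nu(G)=0$ exactly when $\Hom(G,K^*)$ is trivial. Following \cite{KMT2}, but working one face at a time, we call a set $\cC$ of sign vectors of nonzero elements of $L_F$ a \emph{cover of $F$} if for each $E\in\cH(F)$ some $\xi\in\cC$ has exactly one of $\supp\xi_+$, $\supp\xi_-$ contained in $E$.

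The ideal $I$ is $\Z^m/L$-graded and vanishes at $(1,\dots,1)$, so each binomial in it is a term times some $B(u)$ with $u\in L$. To compute $\beta(F)$ it therefore suffices to use the $B(u)$ with $0\ne u\in L_F$. The next lemma is a local form of \cite[Theorem 3.5]{KMT2}.

\begin{lemma}\label{crit}
For $u_1,\dots,u_s\in L_F\setminus\{0\}$, the $B(u_i)$ clear all members of $\cH(F)$ if and only if the signs of the $u_i$ form a cover. They clear $F$ if and only if $\nu(Q_F/\langle u_1,\dots,u_s\rangle)=0$. If the signs form a cover, the $u_i$ span $Q_F\otimes\Q$.
\end{lemma}
\begin{proof}
If exactly one monomial of $B(u)$ lies in $K[E]$, then $B(u)$ has no zero on $H_E$. Otherwise it vanishes at $(1,\dots,1)_E\in H_E$. This proves the first claim. The common zeros in $H_F$ are the preimage of $\Hom(Q_F/\langle u_1,\dots,u_s\rangle,K^*)$ under (\ref{char}). This gives the second claim and, with Lemma \ref{dim}, the third.
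\end{proof}

For a cover $\cC$ and $J\subset\cC$ define
$$Q_F(J)=L_F\Big/\Big(\partial L_F+\sum_{\xi\in J}L_{\supp\xi}\Big),\qquad r(\cC)=\max_{J\subset\cC}\big(|J|+\nu(Q_F(J))\big).$$
Characteristic zero requires one more invariant. By Lemma \ref{crit},
\begin{equation}\label{rank}
|J|+\rank Q_F(J)\le|\cC|,
\end{equation}
with equality for $J=\cC$. The left side is supermodular in $J$, since the dimension of a sum of subspaces is submodular. So there is a smallest $J_0$ giving equality. Choose $u_\xi\in L_F$ of sign $\xi$ for each $\xi\in\cC\setminus J_0$. By Lemma \ref{crit}, their determinant in $Q_F(J_0)/\text{torsion}$ is nonzero. Let $d(\cC)$ be the least possible absolute value of this determinant, with $d(\cC)=1$ if $J_0=\cC$.

Finding $d(\cC)$ is a finite computation. The determinant is multilinear and has no rational zero on the product of the convex cones given by the signs. Hence it has constant sign there, and weakly so on the closure. Its absolute value therefore does not grow if $u_\xi$ is replaced by a vector of the same sign whose coordinates are no larger in absolute value. By Dickson's lemma, each sign has only finitely many minimal vectors in this order.

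\begin{definition}
Put $r^*(\cC)=r(\cC)+1$ if $p=0$, $r(\cC)=|\cC|$ and $d(\cC)>1$. In all other cases put $r^*(\cC)=r(\cC)$.
\end{definition}

We need an integral version, with sign constraints, of Rado's theorem on independent transversals \cite{R}.

\begin{lemma}\label{rado}
Let $M_1,\dots,M_s$ be lattices with homomorphisms to a finitely generated abelian group $G$, and let $\Omega_i\subset M_i\otimes\R$ be nonempty open cones. Let $G_J$ be the quotient of $G$ by the images of the $M_j$, $j\in J$. Assume for all $J\subset[s]$ that
\begin{enumerate}
\item[(a)] $\nu(G_J)\le s-|J|$;
\item[(b)] if $p=0$, then $\rank G_J\le\max\{0,s-|J|-1\}$.
\end{enumerate}
Then there are $u_i\in M_i\cap\Omega_i$ with $\nu(G/\langle u_1,\dots,u_s\rangle)=0$.
\end{lemma}
\begin{proof}
The case $s=0$ is (a). By induction it suffices to find $u\in M_s\cap\Omega_s$ such that $G/\langle u\rangle$ and $M_1,\dots,M_{s-1}$ satisfy the hypotheses.

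For a prime $\ell\ne p$, call $J\subset[s-1]$ \emph{$\ell$-critical} if $\dim G_J/\ell G_J=s-|J|$. By supermodularity and (a), such sets are closed under unions. If there are any, let $J_\ell$ be the largest, and let $V_\ell$ be the kernel of $M_s/\ell M_s\to G_{J_\ell}/\ell G_{J_\ell}$. It is a proper subspace, by (a) for $J_\ell\cup\{s\}$. If there are none, put $V_\ell=\emptyset$. Condition (a) is inherited as soon as $u\bmod\ell\notin V_\ell$ for all $\ell\ne p$.

Let $S$ be a finite set of primes different from $p$, containing all those that occur in the torsion of some $G_J$. For $\ell\notin S\cup\{p\}$, being $\ell$-critical means $\rank G_J=s-|J|$.

Suppose first that no $J\subset[s-1]$ has this rank; by (b) this is so if $p=0$. By the Chinese remainder theorem, all $u$ in some coset of $(\prod_{\ell\in S}\ell)M_s$ preserve (a). To preserve (b), $u$ must have infinite order in each $G_J$, $J\subset[s-1]$, of rank $s-|J|-1>0$. By (b) for $J\cup\{s\}$, this excludes only finitely many proper subspaces. The coset has points in $\Omega_s$ outside these subspaces.

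Otherwise $p>0$, and $J_\ell$ is one fixed set $J^*$ for all $\ell\notin S\cup\{p\}$. By (a) for $J^*\cup\{s\}$, some homomorphism $G_{J^*}\to\Z$ is nonzero on $M_s$. Write its restriction as $c\lambda$, where $\lambda:M_s\to\Z$ is surjective and is positive somewhere on $\Omega_s$. Add to $S$ the prime factors of $c$ other than $p$. For $\ell\in S$ the affine hyperplane $\lambda=1$ spans $M_s/\ell M_s$, so it is not contained in $V_\ell$. Hence there is $u_0\in M_s$ with $\lambda(u_0)=1$ that avoids $V_\ell$ for all $\ell\in S$. Every
$$u\in p^eu_0+\Big(\prod_{\ell\in S}\ell\Big)\ker\lambda$$
avoids these $V_\ell$ too. It avoids the remaining $V_\ell$ because $c\lambda(u)=cp^e$. For large $e$, one such $u$ lies in the open cone $\Omega_s$.
\end{proof}

\begin{theorem}\label{bar}
In every characteristic,
$$\bara(I)=\sum_F\ \min_{\cC\text{ a cover of }F}r^*(\cC).$$
\end{theorem}
\begin{proof}
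We show that each minimum equals $\beta(F)$. Let $B(u_1),\dots,B(u_s)$ be an $F$-system with $0\ne u_i\in L_F$, and let $\cC$ be its set of signs. For $J\subset\cC$, at least $|J|$ of the $u_i$ vanish in $Q_F(J)$, and the others span it modulo every prime $\ell\ne p$. So $r(\cC)\le s$. If $p=0$ and $s=|\cC|$, the $u_i$ with sign outside $J_0$ generate $Q_F(J_0)$, so $d(\cC)=1$. In all cases $r^*(\cC)\le s$.

Conversely, let $\cC$ be a cover and $s=r^*(\cC)$. Take $G=Q_F$. For $\xi\in\cC$ take $M_\xi=L_{\supp\xi}$, with the open cone of vectors of sign $\xi$. Add $s-|\cC|$ copies of $L_F$, each with the whole space as its cone. Condition (a) holds because $s\ge r(\cC)$, and (b) follows from (\ref{rank}) if $s>|\cC|$. So if $p>0$ or $s>|\cC|$, Lemmas \ref{rado} and \ref{crit} give $\beta(F)\le s$.

There remains the case $p=0$, $s=r(\cC)=|\cC|$, $d(\cC)=1$. Here $\nu(Q_F(J_0))\le s-|J_0|=\rank Q_F(J_0)$, so $Q_F(J_0)$ is free. It has a basis $u_\xi$, $\xi\notin J_0$, with the prescribed signs. Let $G'$ be the kernel of $Q_F\to Q_F(J_0)$, which is the image of $\sum_{\xi\in J_0}M_\xi$. For $J\subset J_0$ we have $Q_F(J)\cong G'_J\oplus Q_F(J_0)$. Hence $\nu(G'_J)\le|J_0|-|J|$. By the minimality of $J_0$, also $\rank G'_J<|J_0|-|J|$ for $J\ne J_0$. Lemma \ref{rado} now gives generators $u_\xi$, $\xi\in J_0$, of $G'$ with the prescribed signs. Together the $s$ vectors generate $Q_F$, and their signs form $\cC$.
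\end{proof}

\section{Simplex cones and characteristic zero}

Let $\sigma$ be a simplex cone. If $\dim\sigma_F\ge2$, put $F^\circ=\{i\mid a_i\in\sigma_F^\circ\}$. If $\dim\sigma_F=1$, let $F^\circ$ be $F$ with one element removed. Put $F^\partial=F\setminus F^\circ$.

\begin{corollary}\label{simplex}
Every nonempty face is tight and $g(F)=|F^\circ|$. If $p>0$, then
$$\ara_A(I)=h+\sum_F\epsilon(F),\qquad\bara(I)=\sum_F\nu(Q_F).$$
\end{corollary}
\begin{proof}
The removed elements give one vector on each extreme ray. The relations expressing the other $a_i$, $i\in F$, in terms of these form a basis of $L_F\otimes\Q$. Those with $i\in F^\partial$ span $\partial L_F\otimes\Q$. So $g(F)=|F^\circ|$ and $\sum_Fg(F)=h$.

Let $E\in\cH(F)$. If $\dim\sigma_E\ge2$, its extreme rays are extreme rays of $\sigma$, so $\sigma_E=\sigma_F$ and $F^\partial\subset E$. Thus there are two possibilities. Either $E\subset F^\circ$ lies on one ray, and $g(E)+1=|E|$; or $F^\partial\subset E\subsetneq F$, and $g(E)<g(F)$. The points $a_i$, $i\in F^\circ$, therefore show that $\tau(F)\le g(F)$.

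Write $F^\circ=\{i_1,\dots,i_g\}$. Let $\xi_k$ be positive at $i_k$, negative on $F^\partial\cup\{i_1,\dots,i_{k-1}\}$, and zero elsewhere. These signs occur in $L_F$ and form a cover $\cC$: use any $i_k\in E$ for the first kind of $E$, and the first $i_k\notin E$ for the second. If $\xi_k$ is the last member of $J$, then $Q_F(J)$ is free of rank $g-k$. So $r(\cC)=\nu(Q_F)$, and $J=\emptyset$ shows that no cover does better.
\end{proof}

In characteristic zero there is a further obstruction, which comes from a trace. Call a nonzero $u\in L_F$ a \emph{peak at $i$} if $u_j\le0$ for all $j\ne i$.

\begin{proposition}\label{trace}
Let $p=0$, let $L$ be saturated, and let no two $a_i$ be proportional. Suppose $\dim\sigma_F\ge2$ and $\alpha(F)=g(F)$. Then every $w\in L_F$ that is nonnegative on $F^\circ$ agrees on $F^\circ$ with a sum of peaks at elements of $F^\circ$.
\end{proposition}
\begin{proof}
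Each singleton in $F^\circ$ belongs to $\cH(F)$. So an $F$-system of size $|F^\circ|$ can be written as $f_i=x_i^{N_i}-\sum_vc_{iv}x^v$, $i\in F^\circ$. Each $N_ie_i-v$ occurring here is a peak at $i$, and $\sum_jv_j\|a_j\|>N_i\|a_i\|$ by the strict triangle inequality. Choose $c$ so that all the weights $c\cdot a_j-\|a_j\|$ are positive. For a term order refining these weights, the initial terms of the $f_i$ are the coprime monomials $x_i^{N_i}$. So the $f_i$ are a Gr\"obner basis, and $K[F]/(f_i)$ is free over $K[F^\partial]$ on the monomials $x^y\in K[F^\circ]$ with all $y_i<N_i$.

Let $w'$ be the restriction of $w$ to $F^\circ$. Let $P\in K^F$ be a common zero with $P_j=1$ on $F^\partial$. Its support $E$ lies in $\cH(F)\cup\{F\}$, and $P\in H_E$. Hence $P\in X$, $E=F$ and $P^{w'}=P^w=1$. So after setting $x_j=1$ on $F^\partial$, multiplication by $x^{w'}$ is unipotent and has trace $\prod N_i\ne0$. Some diagonal entry is therefore nonzero: the normal form of some $x^{y+w'}$ contains $x^y$ times a monomial of $K[F^\partial]$. Each reduction step subtracts a peak from the exponent, and the claim follows.
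\end{proof}

\begin{proposition}
Let $d\ge2$, let $A$ consist of all vectors in $\N^n$ with coordinate sum $d$, and let $I$ be its toric ideal. Then
$$\ara_A(I)-h=\begin{cases}0&\text{if $p>0$ and $d$ is a power of $p$},\\[2pt]
\binom n3&\text{if $p>0$ and $d$ is not a power of $p$},\\[2pt]
\binom n3+\sum_{k=4}^d\binom nk&\text{if }p=0.\end{cases}$$
For $p>0$ we also have $\bara(I)=\ara_A(I)$.
\end{proposition}
The first case is due to Barile \cite{B}.
\begin{proof}
Let $F$ be the face on the first $k$ coordinates. For $k=1$ we have $Q_F=0$, and for $k=2$ the group $Q_F$ is free. For $k\ge3$ its torsion is that of $G=\Z^{F^\partial}/\partial L_F$. Let $v_i\in G$ be the class of the index of $de_i$, and let $w_{ij}$ be the class of the index of $(d-1)e_i+e_j$, minus $v_i$. These elements generate $G$, since they generate $\Z^D/L_D$ for each proper face $D$.

The edges impose exactly the relations $w_{ji}=-w_{ij}$ and $dw_{ij}=v_j-v_i$. For $k=3$ this leaves the generators $v_1,w_{12},w_{23},w_{31}$ and the single relation $d(w_{12}+w_{23}+w_{31})=0$. So the torsion is $\Z/d$. For $k\ge4$ the triangles impose $w_{ij}+w_{jl}=w_{il}$. Then $G$ has $k$ generators and rank at least $k$, so it is free. Corollary \ref{simplex} settles $p>0$.

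Let $p=0$. For $k=2$ we have $\alpha(F)=g(F)=d-1$, by the classical homogeneous equations of the rational normal curve \cite{RV}:
$$\sum_{j=0}^i(-1)^j\binom ijx_{i+1}^{i-j}x_i^jx_j=0,\qquad1\le i\le d-1.$$
Indeed, they force successively $x_i=0$ if $x_0=0$, and $x_{i+1}=x_1^{i+1}$ if $x_0=1$. For $k=3$ we have $\alpha(F)=g(F)+1$ by Theorem \ref{main}(ii). For $k>\max\{3,d\}$ we have $Q_F=0$.

For $4\le k\le d$, pick $i\in F^\circ$. The vectors indexed by $F^\partial$ generate a group containing $a_i$, so some $w\in L_F$ restricts to the $i$th unit vector on $F^\circ$. If $\alpha(F)=g(F)$, Proposition \ref{trace} writes $a_i$ as a sum of vectors indexed by $F^\partial$. This is impossible, as all the vectors have the same coordinate sum. So $\alpha(F)=g(F)+1$.
\end{proof}

The gain over the earlier bounds can be an arbitrarily large factor. For $d=2$ the graph of \cite{KMT1} is empty, and the complex of \cite{KT,K1} consists of $\binom n2$ disjoint edges. It gives the bound $\binom n2=h$, whereas $\ara_A(I)=\binom{n+1}3$ for $p\ne2$.

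\begin{remark}\label{open}
What is left undetermined is $\alpha(F)\in\{g(F),g(F)+1\}$ when $p=0$, $F$ is tight, and $Q_F$ is nonzero and free. For an affine monomial curve the only nonempty face is of this kind. The question there is whether the curve is a set-theoretic complete intersection of weighted homogeneous hypersurfaces. Even without homogeneity, this is not known for all monomial curves in $\mathbb A^4$; see \cite{K2}.
\end{remark}

\end{document}
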